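\documentclass[aps,prl,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\begin{document}

\title{Conveyor-belt echoes for trapped matter-wave accelerometry beyond the shot-noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the accelerometers obtained by imprinting opposite velocities on different parts of a harmonically trapped Bose-Einstein condensate. We first show, within Bogoliubov theory, that a single imprint cannot beat shot noise, and that the vortex conveyor belt misses this limit by a factor that diverges with the repulsion. We then introduce two sequences that use only phase imprints, a static trap and a fixed scattering length. Both start with a cylindrical lens, and we prove that a strong lens suspends the interactions. The first sequence gives full-contrast binomial fringes at any temperature and reaches the shot-noise limit. The second converts the correlations of the ground state into a gain beyond this limit. The gain is given exactly by the central value of the momentum distribution. For a large pancake condensate it is at least $(8/15)\sqrt{\mu/\hbar\omega}$ to leading order, where $\mu$ is the chemical potential and $\omega$ the trap frequency.
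\end{abstract}

\maketitle

\section*{Introduction}

Interference of matter waves provides some of the most precise measurements of acceleration and gravity \cite{cronin}. The best instruments let the atoms fall, so that a longer interrogation requires a larger apparatus. Trapping the atoms removes this constraint. A harmonic trap is especially convenient, because it brings all trajectories together again after half a period \cite{horikoshi}. The multimode Kapitza-Dirac interferometer exploits this property with two phase gratings separated by half a period \cite{li,masi}. For $N$ non-interacting atoms and gratings that impart a velocity of at most $v$, its Cram\'er-Rao limit is $\hbar\omega/(mv\sqrt{8N})$.

Trapped Bose-Einstein condensates (BECs) are dense, and their interactions cause phase shifts, phase diffusion and loss of contrast \cite{javanainen}. Experiments therefore cancel the scattering length with a Feshbach resonance \cite{masi,petrucciani}, or let the cloud expand before trapping it \cite{hough}. Interactions can also be a resource \cite{pezze}. They produce squeezing in slowly split double wells \cite{esteve,berrada}, and they drive one-axis twisting \cite{kitagawa}. Twisting has been proposed for free-falling gravimeters \cite{szigeti,corgier}, where recent simulations predict a gain of about 20 over shot noise \cite{williamson}, and interaction quenches have been studied numerically in ring guides \cite{raghav}. These schemes rely on a dedicated squeezing stage or on control of the interaction strength.

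Phase imprinting is a simpler tool, and it has been proposed for interferometry in momentum space \cite{ruschhaupt}. Liu \emph{et al.} \cite{liu} used it to give opposite velocities to the two halves of a pancake BEC. Their mean-field simulations show a row of vortices, the vortex conveyor belt, followed by fringes whose phase is linear in the acceleration. They did not address quantum noise. In this work we derive the quantum limit of that interferometer and of every other single-imprint scheme. We give a sequence that reaches the limit in an interacting gas, and a second one that surpasses it by a factor growing without bound with the repulsion. To our knowledge this is the first proof that a single-component BEC in a static harmonic trap can measure an acceleration below shot noise with phase imprints as the only control. The half-period echo that we use is due to Li, He and Smerzi \cite{li}. The linearizing effect of a quadratic phase is known for the nonlinear Schr\"odinger equation \cite{cazenaveweissler,carles}. We extend the echo to interacting gases, control its quantum noise, and show that delaying it turns the ground state into a resource.

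\section*{Results}

We consider $N$ bosons with a pair potential $W$, subject to an acceleration $\beta$ along $y$:
\begin{equation}
H_\beta=\sum_j\Big[\frac{\mathbf p_j^2}{2}+\frac{\omega_x^2x_j^2+y_j^2+\omega_z^2z_j^2}{2}-\beta y_j\Big]+\sum_{i<j}W(\mathbf r_i-\mathbf r_j).
\label{eq:H}
\end{equation}
We set $\hbar=m=\omega_y=1$ and write $p$ for the momentum along $y$. An imprint $\Phi(x,y)$ instantaneously multiplies the wave function by $\exp[i\sum_j\Phi(x_j,y_j)]$. We compare sequences at the same imprinted velocity along the sensing axis, $|\partial_y\Phi|\le k$. Unless otherwise stated, the gas starts in the ground state of $H_\beta$ and detection is ideal. The single-shot uncertainty obtained from an observable $O$ is $\delta\beta=\sigma(O)/|\partial_\beta\langle O\rangle|$, where $\sigma$ is the standard deviation.

Some of our results are exact for Eq.~(\ref{eq:H}). The others concern the pancake geometry of Ref.~\cite{liu}, with $\omega_x=1$ and frozen motion along $z$, described by the Gross-Pitaevskii equation (GPE)
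\begin{equation}
i\partial_t\psi=(h-\beta y+g|\psi|^2)\psi,\qquad h=\tfrac12(-\nabla^2+r^2),\qquad \int|\psi|^2=1.
\label{eq:GPE}
\end{equation}
Here $g=\sqrt{8\pi\omega_z}\,Na_s$, and $a_s>0$ is the scattering length. For these results we treat quantum noise in Bogoliubov theory, which is the leading order in $N$ at fixed $g$. All derivations are given in the Methods.

We first analyse what a single imprint can achieve. Let $F=\sum_j\partial_y\Phi(\mathbf r_j)$ be the total imprinted momentum. For any interaction, any waiting time and any final measurement, we find the exact bound
\begin{equation}
\delta\beta\ \ge\ \frac{1}{\sqrt N\,\big(4k\Gamma+\sqrt2\big)},\qquad \Gamma=\frac{\sigma(F)}{k\sqrt N}.
\label{eq:bound}
\end{equation}
The term $\sqrt2$ is the information already contained in the position of the cloud. Independent atoms have $\Gamma\le1$, and we call $\Gamma=1$ the shot-noise limit. In Bogoliubov theory $\Gamma\le1$ also holds for every pattern and every repulsion.

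The vortex conveyor belt is the pattern $\Phi=ky\,\mathrm{sgn}\,x$, for which $F/k$ is the population difference between the two halves of the cloud. Repulsion suppresses fluctuations of this kind \cite{astrakharchik}, and here the suppression is harmful. In Bogoliubov theory we prove that
\begin{equation}
\Gamma_{\rm belt}\le C\,g^{-1/4}\ln g\qquad(g\ge2),
\label{eq:belt}
\end{equation}
with a numerical constant $C$. No improvement in imaging or fringe fitting can recover this loss.

Let us now add the cylindrical lens $\Phi=\lambda x^2/2$ at $t=0$. It has no gradient along $y$. It spreads the cloud along $x$ by a factor of order $\lambda$, except during short intervals around the refocusing times. For any $N$, any initial state and any bounded $W$ that vanishes at infinity, we prove that the sequences below converge to their non-interacting counterparts as $\lambda\to\infty$. For contact interactions in Bogoliubov theory we also obtain a rate. The mean and the variance per atom of every bounded one-body observable differ from their values under free evolution by
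\begin{equation}
O(\epsilon),\qquad \epsilon=\sqrt{\ln\lambda/\lambda},
\label{eq:eps}
\end{equation}
with constants that depend on $g$ but not on $N$. The slope with respect to $\beta$ converges at the same rate. The lens therefore removes phase diffusion as well as mean-field shifts, while the atoms keep the correlations that they had in the trap.

Our first sequence, for $\omega_x=1$, divides the belt into many narrow lanes:
\begin{equation}
\Phi_A=\frac{\lambda x^2}{2}+ky\,s(x),\qquad s(x)=\mathrm{sgn}\sin(qx).
\label{eq:A}
\end{equation}
The interleaving is that of a double-phase hologram \cite{hsueh}. We imprint $\Phi_A$ at $t=0$ and $-\Phi_A$ at $t=\pi$, and we count the atoms diffracted to $|p_x|>q/2$. In the limit $\lambda\to\infty$ followed by $q\to\infty$, the probability of counting $n$ atoms is exactly
\begin{equation}
\binom Nn\sin^{2n}(2k\beta)\cos^{2(N-n)}(2k\beta).
\label{eq:binomial}
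\end{equation}
This holds for every initial state, including a thermal one. In Bogoliubov theory, for $|\sin4k\beta|\ge1/2$,
\begin{equation}
\delta\beta=\frac{1+O(\epsilon+1/q)}{4k\sqrt N},
\label{eq:Asens}
\end{equation}
with a constant that depends only on $g$. The closing imprint can be regarded as part of the measurement. The sequence thus attains the single-imprint optimum up to the factor $1+\sqrt2/(4k)$, and it improves on the ideal-gas Kapitza-Dirac limit by $\sqrt2$.

The fringe phase $4k\beta$ of Eq.~(\ref{eq:binomial}) does not depend on the atom number. In the units of Ref.~\cite{liu}, the scale factor is 119 and 178 for the imprinting periods $l=1.38$ and $0.92$, compared with the values 102 and 166 simulated there. For these periods the factor $1+\sqrt2/(4k)$ is below $1.05$.

Our second sequence goes beyond Eq.~(\ref{eq:Asens}). Free evolution for a quarter period exchanges position and momentum, as in matter-wave focusing \cite{murthy}. It therefore exchanges the reduced density fluctuations behind Eq.~(\ref{eq:belt}) with the enhanced phase fluctuations. We apply the lens at $t=0$, and at $t=\pi/2$ we imprint
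\begin{equation}
\Phi_B=-kw\ln\cosh(y/w),\qquad \partial_y\Phi_B=-f(y),\qquad f(y)=k\tanh(y/w).
\label{eq:B}
\end{equation}
This pattern launches the halves $y>0$ and $y<0$ with opposite velocities, and $w$ is the width of the boundary between them. We imprint $-\Phi_B$ at $t=3\pi/2$ and measure the mean position $\bar y=\sum_jy_j/N$ at $t=2\pi$. The other two trap frequencies are arbitrary.

Let $\rho(p)$ be the momentum distribution of the interacting ground state along $y$, normalized to one. As $\lambda\to\infty$, the distribution of $\bar y$ converges to a limit with mean
\begin{equation}
\langle\bar y\rangle=\beta+\int\rho(p)\,[f(p+\beta)-f(p-\beta)]\,dp
\label{eq:signal}
\end{equation}
and with variance $1/(2N)$ at $\beta=0$. The signal is monotonic in $\beta$, and the working point can be moved by translating the pattern. The uncertainty at the working point is
\begin{equation}
\delta\beta=\frac{1}{\sqrt N\,\big(4k\Gamma+\sqrt2\big)},\qquad
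\Gamma=\frac{1}{\sqrt2\,k}\int\rho f'\,dp\ \xrightarrow[w\to0]{}\ \sqrt2\,\rho(0).
\label{eq:main}
\end{equation}
This is our main result. It is exact in $N$ and $W$. It also holds in Bogoliubov theory, with corrections $O(\epsilon)$ at fixed $w$ for any finite field of view.

The origin of the gain is simple. By Kohn's theorem \cite{kohn,dobson}, the noise of the centre of mass does not depend on the interactions, however much they change the density \cite{klaiman}. Repulsion enlarges the condensate and narrows its momentum distribution, so it raises the slope of Eq.~(\ref{eq:signal}) at no cost in noise. An ideal condensate has $\sqrt2\rho(0)=\sqrt{2/\pi}$, and it cannot exceed $\Gamma=1$ with this sequence under any measurement. For the repulsive pancake we prove instead that
\begin{equation}
\sqrt2\,\rho(0)\ \ge\ \Big(\frac8{15}-o(1)\Big)\sqrt{\mu_{\rm TF}},\qquad \mu_{\rm TF}=\sqrt{g/\pi}\to\infty,
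\label{eq:gain}
\end{equation}
where $\mu_{\rm TF}$ is the Thomas-Fermi chemical potential. For $k\ge g^{1/4}$, the uncertainty is therefore smaller than that of the vortex conveyor belt by a factor of at least order $\sqrt g/\ln g$.

The unbounded gain does not rest on Bogoliubov theory. In three dimensions, Eq.~(\ref{eq:main}) and the condensation theorem of Lieb and Seiringer \cite{lieb} give it directly for the many-body problem, with $8/15$ replaced by $5\pi/32$. Table~\ref{tab} collects the results. For the parameters of Ref.~\cite{liu}, $3\times10^4$ $^{87}$Rb atoms in a trap with frequencies $2\pi\times(15,15,250)$~Hz, we have $g\simeq1.2\times10^3$ and $\mu_{\rm TF}\simeq19$. The two-dimensional Thomas-Fermi profile then gives the estimate $\Gamma\simeq2.3$, about 7~dB beyond shot noise.

\begin{table}[t]
\caption{Gain $\Gamma$ in $\delta\beta\simeq1/(4k\Gamma\sqrt N)$ for a pancake condensate at large $k$. The last two rows refer to the limits described in the text.}
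\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Scheme & $\Gamma$\\ \hline
Vortex conveyor belt \cite{liu}, any measurement & $\le Cg^{-1/4}\ln g$\\
Kapitza-Dirac interferometer, ideal gas \cite{li,masi} & $1/\sqrt2$\\
Any single imprint, any measurement & $\le1$\\
Many-lane echo, any repulsion & $1$\\
Delayed echo & $\sqrt2\rho(0)\ge(8/15-o(1))(g/\pi)^{1/4}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section*{Discussion}

We have shown that the ground-state correlations of a trapped BEC decide the precision of a phase-imprinted accelerometer. They keep the vortex conveyor belt above shot noise, they drop out when the belt has many lanes, and they bring the uncertainty below shot noise when the splitting is delayed by a quarter period.

At fixed scattering length, Eq.~(\ref{eq:gain}) corresponds to $\Gamma\propto N^{1/4}$. Since Eq.~(\ref{eq:main}) involves only $\rho(0)$, elongated clouds should do better. For a weakly interacting one-dimensional gas with Lieb-Liniger parameter $\gamma$, low-energy theory gives a coherence that decays as $(d/l_c)^{-\sqrt\gamma/2\pi}$ with the distance $d$, where $l_c$ is the healing length \cite{petrov}. At fixed $\gamma$ this yields $\Gamma\gtrsim N^{1/2-O(\sqrt\gamma)}$. For small $\gamma$ this exceeds the $N^{1/3}$ of one-axis twisting with direct readout \cite{kitagawa}, and approaches the Heisenberg scaling that twisting reaches when the interaction is reversed \cite{davis}. This last estimate relies on the low-energy theory, and we have not proved it from Eq.~(\ref{eq:H}).

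Several factors will limit an implementation. Our results are asymptotic in $\lambda$, and we have not optimized the constants. The residual mean-field phase is roughly $(\mu/\lambda)\ln\lambda$. For the parameters above this suggests $\lambda$ of several hundred, and a cloud that extends over millimetres along $x$. The exact results hold equally for a lens along the tight direction $z$, which would be more compact, or for any other way of suspending the interactions. The delayed echo also needs a cold centre of mass, since a temperature $\Theta$ multiplies its variance by $\coth(1/2\Theta)$, and it needs imaging that resolves this variance. The many-lane echo has no temperature requirement. For the parameters above, the gain of the delayed echo is smaller than that predicted for two-component condensates in free fall \cite{williamson}. Finally, as in other harmonic-trap accelerometers, a drift of the trap centre relative to the pattern mimics an acceleration \cite{masi}.

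\section*{Methods}

\textbf{Quantum bound.} Let $P=\sum_jp_j$ and $Y=\sum_jy_j$. Up to a constant, $H_\beta=e^{-i\beta P}H_0e^{i\beta P}$. We work in the frame centred on the trap minimum, where the Hamiltonian is $H_0$, the initial state $\Psi_0$ is independent of $\beta$, and each pattern becomes $\Phi(x,y+\beta)$. For imprints at times $t_n$, the laboratory state at the final time $T$ is $\Psi_\beta=e^{-i\beta P}V_\beta\Psi_0$, where $V_\beta$ is the propagator in this frame. Differentiation gives
\begin{equation}
\partial_\beta\Psi_\beta=ie^{-i\beta P}V_\beta\,G\Psi_0,\qquad G=\sum_nF_n(t_n)-P(T),
\end{equation}
with operators in the Heisenberg picture. The pair forces cancel in $\dot Y=P$ and $\dot P=-Y$, and $P$ jumps by $F_n$ at $t_n$. Hence
\begin{equation}
G=\sum_n[1-\cos(T-t_n)]F_n(t_n)-P\cos T+Y\sin T.
\label{eq:G}
\end{equation}
Every measurement obeys $\delta\beta\ge1/[2\sigma(G)]$ \cite{braunstein}. The centre of mass is in its oscillator ground state, so $P\cos T-Y\sin T$ has variance $N/2$. For one imprint at $t=0$, the triangle inequality gives $\sigma(G)\le2\sigma(F)+\sqrt{N/2}$, which is Eq.~(\ref{eq:bound}).

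In the delayed echo the lens has $F=0$, and the other two imprints have weight one in Eq.~(\ref{eq:G}). For an ideal condensate their sum is a one-body operator of norm at most $2k$ per atom, acting on a product state. Its standard deviation is at most $2k\sqrt N$, so Eq.~(\ref{eq:bound}) holds with $\Gamma=1$.

\medskip\noindent\textbf{Bogoliubov fluctuations.} Let $\phi>0$ be the GPE ground state, with $(h+g\phi^2)\phi=\mu\phi$. It is a radial Schwartz function, and evaluating the equation at its maximum shows that $g\phi^2\le\mu$. Let $Q$ project on $\phi^\perp$, and define on that space
\begin{equation}
D=h+g\phi^2-\mu,\quad D'=D+2gQ\phi^2Q,\quad E=(D^{1/2}D'D^{1/2})^{1/2},\quad M=D^{1/2}E^{-1}D^{1/2}.
\end{equation}
The operator $D$ has discrete spectrum and is strictly positive on $\phi^\perp$. Writing the non-condensed field as $(u+iv)/\sqrt2$, the Bogoliubov Hamiltonian is $\frac12\langle u,D'u\rangle+\frac12\langle v,Dv\rangle$. In its ground state $u$ and $v$ have covariances $M/2$ and $M^{-1}/2$, and their symmetrized correlation vanishes.

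Fluctuations evolve with the linearized GPE \cite{castin}, whose real-linear propagator we call $\mathcal L$. The observable $O=\sum_jo_j$ fluctuates by $2\sqrt N\,\mathrm{Re}\langle o\psi(T),\delta\psi(T)\rangle$. Therefore
\begin{equation}
\sigma^2(O)/N=\langle\mathrm{Re}\,\eta,M\,\mathrm{Re}\,\eta\rangle+\langle\mathrm{Im}\,\eta,M^{-1}\mathrm{Im}\,\eta\rangle,\qquad \eta=Q\mathcal L^{\mathsf T}[o\psi(T)],
\label{eq:var}
\end{equation}
where the transpose refers to $\mathrm{Re}\langle\cdot,\cdot\rangle$. We have $D^2\le E^2\le D^2+2\mu D\le(D+\mu)^2$. The square root is operator monotone, so $D\le E\le D+\mu$ and
\begin{equation}
0\le M\le1\le M^{-1}\le1+\mu D^{-1}.
\label{eq:M}
\end{equation}
For a real function $o(\mathbf r)$ measured in the ground state, the variance per atom is
\begin{equation}
S(o)=\langle Qo\phi,MQo\phi\rangle\le\int o^2\phi^2.
\label{eq:S}
\end{equation}
Taking $o=\partial_y\Phi$ proves $\Gamma\le1$.

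We will also need $S(y)$. Direct calculation gives $D(y\phi)=-\partial_y\phi$, and differentiating the stationary GPE gives $D'\partial_y\phi=-y\phi$. Thus $D^{1/2}y\phi$ is an eigenvector of $E$ with eigenvalue one. It follows that $My\phi=-\partial_y\phi$ and $S(y)=1/2$, in agreement with Kohn's theorem.

\medskip\noindent\textbf{Limit of the two-lane belt.} Let $o$ be Lipschitz with compact support and put $\eta=Qo\phi$. The Cauchy-Schwarz inequality gives the usual sum-rule bound $S(o)^2\le\langle\eta,D\eta\rangle\langle\eta,D'^{-1}\eta\rangle$. The two factors satisfy
\begin{equation}
\langle\eta,D\eta\rangle=\frac12\int|\nabla o|^2\phi^2\le\frac{\mu}{2g}\|\nabla o\|_2^2,\qquad
\langle\eta,D'^{-1}\eta\rangle\le\sup_\xi\int\big(2\xi o\phi-2g\phi^2\xi^2\big)\le\frac{\|o\|_2^2}{2g}.
\end{equation}
Hence
\begin{equation}
S(o)\le\frac{\sqrt\mu}{2g}\,\|\nabla o\|_2\,\|o\|_2.
\label{eq:sumrule}
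\end{equation}

The chemical potential is at most twice the GPE energy, so a Gaussian trial state gives $\mu\le2\sqrt{1+g/2\pi}\le3\sqrt g$. Set $R_1^2=6\sqrt g$. Let $\chi$ rise linearly from 0 at $r=R_1$ to 1 at $r=2R_1$, and be constant elsewhere. Then
\begin{equation}
\frac{3R_1^2}{2}\int_{r>2R_1}\phi^2\le\langle\chi\phi,D\chi\phi\rangle=\frac12\int|\nabla\chi|^2\phi^2\le\frac1{2R_1^2},
\end{equation}
so the region $r>2R_1$ has weight at most $1/(108g)$.

Let $\chi_1$ fall linearly from 1 at $r=2R_1$ to 0 at $r=3R_1$. Let $\tau_j(x)$ be $x/w_j$ clipped to $[-1,1]$, with $w_j=2^{-j}R_1$, and take $J=\lceil\log_2\sqrt g\,\rceil$. We decompose
\begin{equation}
\mathrm{sgn}\,x=(1-\chi_1)\,\mathrm{sgn}\,x+\chi_1(\mathrm{sgn}\,x-\tau_J)+\chi_1\tau_0+\sum_{j=1}^J\chi_1(\tau_j-\tau_{j-1}).
\end{equation}
By Eq.~(\ref{eq:S}), the first term has $S\le1/(108g)$ and the second has $S\le12w_JR_1\mu/g\le Cg^{-1/2}$. Each remaining term is bounded by one, has gradient at most $C/w_j$, and is supported on an area at most $Cw_jR_1$. By Eq.~(\ref{eq:sumrule}), it has $S\le C\sqrt\mu R_1/g\le Cg^{-1/2}$. Since $\sqrt S$ is a seminorm, $\Gamma_{\rm belt}=\sqrt{S(\mathrm{sgn}\,x)}\le C(J+3)g^{-1/4}$. This is Eq.~(\ref{eq:belt}).

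\medskip\noindent\textbf{Suspension of the interactions.} Let $U_x(t)$ be the oscillator propagator along $x$, and define $b=\sin(\omega_xt)/\omega_x$ and $a=\cos(\omega_xt)+\lambda b$. For any function $\xi(x)$, the Mehler kernel gives
\begin{equation}
\big|U_x(t)e^{i\lambda x^2/2}\xi\big|(x)=|a|^{-1/2}\big|e^{i(b/a)\partial_x^2/2}\xi\big|(x/a)=|b|^{-1/2}\big|\mathcal F[e^{iax^2/2b}\xi]\big|(x/b),
\label{eq:lens}
\end{equation}
where $\mathcal F$ is the unitary Fourier transform. Let $V(t)$ and $V^0(t)$ be the $N$-body propagators with and without $W$, both including the imprints. Duhamel's formula gives
\begin{equation}
\|[V(T)-V^0(T)]\Psi\|\le\sum_{i<j}\int_0^T\|W(\mathbf r_i-\mathbf r_j)V^0(t)\Psi\|\,dt.
\label{eq:duhamel}
\end{equation}
In both sequences, for $0<t<T$, we have $V^0(t)\Psi=\prod_jU_{x_j}(t)e^{i\lambda x_j^2/2}\,\Xi(t)$. The state $\Xi(t)$ contains the other imprints and the motion along $y$ and $z$, and it is independent of $\lambda$.

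For almost every $t$, $|a|\to\infty$ and $b/a\to0$ as $\lambda\to\infty$. By Eq.~(\ref{eq:lens}), the probability of $|x_i-x_j|\le d$ equals the probability of $|x_i-x_j|\le d/|a|$ in a state that converges in norm to $\Xi(t)$. It therefore tends to zero for every $d$. Since $W$ is bounded and vanishes at infinity, Eq.~(\ref{eq:duhamel}) tends to zero by dominated convergence. The outcome distributions of the interacting and free sequences then approach each other in total variation. Mixed states follow by spectral decomposition.

\medskip\noindent\textbf{Free echoes.} Half a period of free motion with unit frequency is a reflection, up to a constant phase. For an even pattern, the sequence $\Phi$, half period, $-\Phi$ is therefore a reflection followed by the phase
\begin{equation}
\Phi(-x,-y+\beta)-\Phi(x,y+\beta)=\Phi(x,y-\beta)-\Phi(x,y+\beta).
\label{eq:echo}
\end{equation}

For $\Phi_A$ this phase is $-\theta s(x)$, with $\theta=2k\beta$. Each atom is thus multiplied by $\cos\theta-is\sin\theta$. Let $\Pi$ project on $|p_x|>q/2$. Since $s$ contains only odd harmonics of $q$, we have $s(1-\Pi)=\Pi s(1-\Pi)$. Apply the product of these factors to the reflected state projected by $\prod_j(1-\Pi_j)$, and expand it. Terms with different sets of diffracted atoms are orthogonal. Because $s^2=1$, a term with $n$ diffracted atoms has relative weight $\sin^{2n}\theta\cos^{2(N-n)}\theta$. The projection tends to the identity on every state as $q\to\infty$, which proves Eq.~(\ref{eq:binomial}).

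For $\Phi_B$, call the phase in Eq.~(\ref{eq:echo}) $\Omega(y)$. Up to a sign, the full one-atom propagator along $y$ is
\begin{equation}
U_y(\pi/2)\,e^{i\Omega(y)}\,U_y(3\pi/2)=-e^{i\Omega(-p)},\qquad \Omega(-p)=\Phi_B(p+\beta)-\Phi_B(p-\beta).
\end{equation}
In the laboratory frame it maps $y$ to $y+\beta+f(p+\beta)-f(p-\beta)$, which gives Eq.~(\ref{eq:signal}). At $\beta=0$ the map is the identity, so $\bar y$ has its ground-state variance $1/(2N)$. The slope is $1+2\int\rho f'$, and Eq.~(\ref{eq:main}) follows. For the limit $w\to0$ we use $\int f'=2k$ and the continuity of $\rho$, which holds because $\langle y^2\rangle$ is finite.

\medskip\noindent\textbf{Convergence rate.} We now take Eq.~(\ref{eq:GPE}) in the centred frame, with $\lambda\ge2$ and $q\ge1$. Constants may depend on $g$, and for the delayed echo also on $f$. Let $\mathcal U$ be the linear propagator including the imprints, and let $\psi_0(t)=\mathcal U(t)\phi$. Applying the Hausdorff-Young inequality to the two forms of Eq.~(\ref{eq:lens}) gives
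\begin{equation}
\big\|U_x(t)e^{i\lambda x^2/2}\xi\big\|_4^4\le\frac{(\|\xi\|_{4/3}+\|\mathcal F\xi\|_{4/3})^4}{\max(|a|,|b|)}.
\label{eq:HY}
\end{equation}
We use this at each $y$. In the delayed echo, $\xi$ is a section of a function that stays bounded in Schwartz space. In the many-lane echo, $\xi$ is a sum of two such sections, translated in $y$ by $\pm k\sin t$ and multiplied by $(1\pm s)/2$ and by phases independent of $x$. The Fourier coefficients of $s$ obey $|c_m|\le1/|m|$, and H\"older's inequality gives
\begin{equation}
\Big|\sum_mc_m\hat\xi(\kappa-mq)\Big|^{4/3}\le\Big(\sum_m|\hat\xi(\kappa-mq)|\Big)^{1/3}\sum_m|c_m|^{4/3}|\hat\xi(\kappa-mq)|.
\end{equation}
Integrating over $\kappa$ yields $\|\mathcal F(s\xi)\|_{4/3}\le C\sup_\kappa(1+\kappa^2)|\hat\xi(\kappa)|$, uniformly in $q$. In both cases the numerator of Eq.~(\ref{eq:HY}) therefore has a bounded integral over $y$.

From $(a-\lambda b)^2+b^2=1$ we get $\max(|a|,|b|)\ge1/(2+\lambda)$. Moreover $|a|\ge\lambda|\sin(t+\alpha)|$, with $\tan\alpha=1/\lambda$. Hence
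\begin{equation}
\int_0^\pi\frac{dt}{\max(|a|,|b|)}\le2\int_0^{\pi/2}\min\Big(2+\lambda,\frac{\pi}{2\lambda t}\Big)dt=\frac\pi\lambda\big[1+\ln(2\lambda+\lambda^2)\big].
\end{equation}
The space-time norm $\nu=\|\psi_0\|_{L^4}$ thus satisfies $\nu^2\le C\epsilon$.

We next use the Strichartz estimate for the planar oscillator \cite{cazenave}. If $i\partial_t\zeta=h\zeta+K$ on an interval of length at most $2\pi$, then
\begin{equation}
\sup_t\|\zeta(t)\|_2+\|\zeta\|_{L^4}\le C\big(\|\zeta(0)\|_2+\|K\|_{L^{4/3}}\big).
\label{eq:strichartz}
\end{equation}
Imprints preserve $|\zeta|$, so the estimate extends across them. Taking $\zeta=\psi-\psi_0$ gives $\|\psi\|_{L^4}\le\nu+Cg\|\psi\|_{L^4}^3$. For large $\lambda$, continuity in the length of the interval yields $\|\psi\|_{L^4}\le2\nu$, and then $\sup_t\|\psi-\psi_0\|_2\le C\epsilon$.

For the linearized GPE the source is $K=g(2|\psi|^2\zeta+\psi^2\bar\zeta)$, with $\|K\|_{L^{4/3}}\le12g\nu^2\|\zeta\|_{L^4}$. Equation~(\ref{eq:strichartz}) first gives $\|\zeta\|_{L^4}\le C\|\zeta(0)\|_2$. Applied to the difference from the free solution, it then gives $\|\mathcal L-\mathcal U\|\le C\epsilon$ between any two times. Finally,
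\begin{equation}
\partial_\beta\psi(T)=\sum_n\mathcal L(T,t_n)\,[i\,\partial_y\Phi_n\,\psi(t_n)]
\end{equation}
differs from its free value by $O(k\epsilon)$. Since $M$ and $M^{-1}$ are bounded, Eq.~(\ref{eq:var}) now proves Eq.~(\ref{eq:eps}), and the slope per atom has an error $O(k\epsilon)$.

It remains to evaluate the free values. For the many-lane echo $o=\Pi$, and $\|\Pi\phi\|_2=O(1/q)$. Up to $O(1/q)$, the mean per atom is $\sin^2\theta$, the slope divided by $k$ is $4\sin\theta\cos\theta$, and $\eta=i\sin\theta\cos\theta\,s\phi$. The function $s$ has a primitive bounded by $\pi/q$. Integration by parts then gives $|\langle s\phi,\xi\rangle|\le(C/q)\|D^{1/2}\xi\|_2$ for $\xi\perp\phi$, so that $\langle s\phi,D^{-1}s\phi\rangle=O(q^{-2})$. By Eq.~(\ref{eq:M}), the variance per atom is $\sin^2\theta\cos^2\theta+O(1/q)$. This proves Eq.~(\ref{eq:Asens}).

For the delayed echo we take a smooth bounded $o(y)$, with $|o'|\le1$ and $o=y$ in the field of view $|y|\le L$. At $\beta=0$ the free variance per atom is $S(o)$, and the free slope is $\int o'\phi^2+2\,\mathrm{Re}\langle o\phi,-2if(p)\phi\rangle$. Both have corrections $O(\epsilon)$ at fixed $L$. As $L\to\infty$ they tend to $S(y)=1/2$ and $1+2\int\rho f'$, which reproduces Eq.~(\ref{eq:main}).

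\medskip\noindent\textbf{Size of the gain.} Put $R=\sqrt{2\mu_{\rm TF}}=(4g/\pi)^{1/4}$ and $n(\mathbf r)=R^2\phi(R\mathbf r)^2$. The GPE energy divided by $R^2$ is
\begin{equation}
\frac1{2R^4}\int|\nabla\sqrt n|^2+\int\Big(\frac{r^2}{2}n+\frac\pi8n^2\Big).
\end{equation}
Among normalized densities, the second integral is minimized by $n_{\rm TF}=(2/\pi)(1-r^2)_+$, and it exceeds its minimum by at least $(\pi/8)\|n-n_{\rm TF}\|_2^2$. Smooth trial states show that this excess vanishes as $R\to\infty$. Thus $n\to n_{\rm TF}$ in $L^2$. Since $\rho(0)=(2\pi)^{-1}\int dx\,(\int\phi\,dy)^2$ and $\phi>0$, Fatou's lemma along almost everywhere convergent subsequences gives
\begin{equation}
\liminf\frac{\rho(0)}R\ge\frac1{2\pi}\int dx\Big(\int\sqrt{n_{\rm TF}}\,dy\Big)^2=\frac14\int_{-1}^1(1-x^2)^2dx=\frac4{15}.
\end{equation}
This is Eq.~(\ref{eq:gain}).

In three dimensions, take $W$ bounded, nonnegative, radial and of finite range, rescaled so that $Na_s$ stays fixed as $N\to\infty$. Lieb and Seiringer proved that the normalized one-body density matrix of the ground state then converges in trace norm to the projector on the GPE minimizer \cite{lieb}. Since $f'$ is bounded, the exact $\Gamma$ of Eq.~(\ref{eq:main}) converges to its GPE value. We then let $w\to0$ and $Na_s\to\infty$, and repeat the argument above with $n_{\rm TF}=(15/8\pi)(1-r^2)_+$, in coordinates scaled by the three Thomas-Fermi radii. This gives $\liminf\rho(0)/R\ge5\pi/64$, where $R=\sqrt{2\mu_{\rm TF}}$ is the radius along $y$. Hence $\Gamma\ge(5\pi/32-o(1))\sqrt{\mu_{\rm TF}}$.

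\section*{Data Availability}

This work is analytical. No simulations or experiments were performed.

\end{document}
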